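\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\en}{{\mathcal E}}
\newcommand{\eps}{\epsilon}
\newcommand{\halb}{\tfrac12}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Transience Criterion for Long-Range Percolation on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent long-range percolation on $\Z$ with an arbitrary summable
sequence $\{P_k\}$ of connection probabilities. We show that throughout the
supercritical phase the infinite cluster is transient if and only if the random walk
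with step distribution proportional to $P_{|k|}$ is transient. The sequence need not
be regular or monotone, and no bond is assumed to be surely open. Under a mild lower
bound on $P_k$ we also show that there is no infinite cluster at criticality, so that
the criterion applies whenever there is an infinite cluster. For example, if
$P_k\asymp k^{-2}(\log k)^\gamma$, then an infinite cluster is transient exactly when
$\gamma>1$. The proof combines a renormalization lemma with two stability inequalities
for electrical networks.
\end{abstract}

\section{Introduction}
\subsection{Background}
A long-range percolation model comes with two random walks. One moves on the infinite
cluster. The other, which we call the \emph{mean walk}, ignores the configuration and
makes a jump of length $k$ with probability proportional to the probability of a bond
of that length. For power laws, Berger's theorem \cite{berger} shows that the two
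walks have the same type. We study this question on $\Z$ without any assumption on the
form of the probabilities.

\subsection{The model -- definitions and known results}
Let $0\le P_k<1$ for $k\ge1$, with $\sum_kP_k<\infty$. The bonds $\{x,y\}\subset\Z$
are open independently, with probabilities $P_{|x-y|}$.

\begin{definition}
$\{P_k\}$ is \emph{percolating} if a.s.\ there is an infinite cluster. It is
\emph{supercritical} if $\{(1-\eps)P_k\}$ is percolating for some $\eps>0$.
\end{definition}

Put $J_k=-\log(1-P_k)$, so that $J_k\asymp P_k$. We write $\G(J)$ for the random
graph, and think of each pair as carrying a Poisson number of bonds with mean
$J_{|x-y|}$. The union of independent copies of $\G(J)$ and $\G(J')$ is then
$\G(J+J')$. Define
\[
\psi(\theta)=\sum_kJ_k(1-\cos k\theta),\qquad t(w)=\sum_{k>w}J_k,\qquad
\Gamma(w)=\sum_kJ_k\min(k,w).
\]
The mean walk is transient if and only if (\cite[Section 8]{spitzer})
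\begin{equation}\label{T}
\int_0^\pi\frac{d\theta}{\psi(\theta)}<\infty .
\end{equation}

Newman and Schulman \cite{NS} proved that percolation is possible when
$P_k\sim\beta k^{-s}$ with $s<2$, or with $s=2$ and $\beta>1$. If the support of $P$
generates $\Z$, there is at most one infinite cluster \cite{GKN}. The one-dimensional
part of the main theorem of \cite{berger} is the following.

\begin{theorem}[Berger]\label{old}
Let $\{P_k\}$ be percolating. If $\liminf k^sP_k>0$ for some $s<2$, then the infinite
cluster is transient. If $\limsup k^2P_k<\infty$, then it is recurrent.
\end{theorem}

B\"aumler \cite{B1} showed that recurrence of the mean walk always implies recurrence
of the clusters. In the other direction, the infinite supercritical cluster is known
to be transient on $\Z^d$, $d\ge3$, for power laws \cite{B2}, and for
nearest-neighbor percolation on every transient transitive graph \cite{DERST}. M\"onch
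\cite{monch} proved that on transitive graphs of superlinear growth every
supercritical long-range model with connected support contains a percolating model of
finite range. Hartarsky, Severo and Teixeira \cite{HST} deduce percolation, though not
transience, from weighted isoperimetry at high intensity. A criterion for walks on
random point processes, with all bonds present, is in \cite{CFG}.

\subsection{Goals}
Our aim is to replace both conditions in Theorem \ref{old} by \eqref{T}. There are two
difficulties. On $\Z$ no model of finite range percolates, so there is no short-range
cluster to build on. Also, a general sequence may behave one-dimensionally on some
ranges of scales, two-dimensionally on others, and like a tree on others. There are
then no explicit flows to follow, and a sharp criterion leaves no room to lose a
constant at each scale.

\subsection{Behavior of the random walk}
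\begin{theorem}\label{main}
Let $\{P_k\}$ be summable.
\\(I) If \eqref{T} fails, then a.s.\ every cluster is recurrent.
\\(II) If \eqref{T} holds and $\{P_k\}$ is supercritical, then a.s.\ every infinite
cluster is transient.
\end{theorem}

Part (II) is the new result, and is proved in Section \ref{trs}. Part (I) is known; we
recall its proof in Section \ref{rec}. For the family $\G(\beta J)$, the theorem
determines the type of the infinite cluster at every $\beta>\beta_c$.

\subsection{Critical behavior}
\begin{theorem}\label{crit}
Assume that for some $a>0$,
\begin{equation}\label{R}
k^2P_k\ge\Gamma(k^2)^a\qquad\text{for all large }k .
\end{equation}
If $\{P_k\}$ is percolating, then it is supercritical.
\end{theorem}

Theorem 2.6 of \cite{berger} gives this conclusion when $\liminf k^sP_k>0$ for some
$s<2$, which implies \eqref{R}. Condition \eqref{R} also holds whenever $k^2P_k$ lies
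between two positive powers of $\log k$. For $P_k\sim\beta k^{-2}$ the critical model
does percolate \cite{AN}. For recent results in dimensions $d\ge2$, see \cite{pei}.
Theorems \ref{main} and \ref{crit} together contain Theorem \ref{old}. They also give
the following.

\begin{corollary}
Let $\{P_k\}$ be percolating, with $P_k\asymp k^{-2}(\log k)^\gamma$ or
$P_k\asymp k^{-2}\log k\,(\log\log k)^\gamma$ for large $k$. Then the infinite cluster
is transient if $\gamma>1$, and recurrent if $\gamma\le1$.
\end{corollary}
Indeed, here $\psi(1/k)\asymp kP_k$, so \eqref{T} holds if and only if $\gamma>1$, and
in that case \eqref{R} holds too.

One case is left open. We do not treat a sequence that satisfies \eqref{T}, violates
\eqref{R}, and is percolating without being supercritical. We believe that there is no
such sequence, but we do not prove it.

\subsection{Random electrical networks}\label{intronet}
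The effective conductance is a poor quantity to follow when bonds are sampled at
random, since a bond with a badly connected endpoint is worth much less than its mean
suggests. We follow a different quantity.

Let $c=(c_{xy})$ be symmetric nonnegative conductances on a finite set
$V\cup\{\partial\}$, with $c_{xx}=0$, and put $c_x=\sum_yc_{xy}$. There is a unique
diagonal matrix $D$ such that $H=D-c$ is positive definite and $Q=H^{-1}$ has unit
diagonal. We call $m_x=Q_{x\partial}$ the \emph{magnetization} at $x$. We fix $o\in V$
and write $U(c)=m_o$. This is the $n\to\infty$ limit of the $O(n)$ spin model, with
one constraint for each site; see \cite{stanley,BCD}. Below, $c\setminus v$ is $c$
with all the edges at $v$ removed, and $\partial_e=\partial/\partial c_e$.

\begin{theorem}\label{net}
There are absolute constants $\eta>0$ and $K<\infty$ such that for every $c$,
\\(A) $U(c+{\bf 1}_e)\ge U(c)+\eta\,\partial_eU(c)$ for every pair $e$;
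\\(B) $U(c)-U(c\setminus v)\le K(1+c_v)^4\sum_{e\ni v}c_e\,\partial_eU(c)$ for every
$v\in V\setminus\{o\}$.
\end{theorem}

Part (A) lets us replace conductances by Poisson bonds. Part (B) lets us delete sites,
at a cost which is only polynomial in their weight. Theorem \ref{net} is proved in
Section \ref{elnet}, which is independent of the other sections.

\section{The transience proof}\label{trs}
By convexity, $-\log(1-(1-\eps)P_k)\le(1-\eps)J_k$. By ergodicity and uniqueness of
the infinite cluster, Theorem \ref{main}(II) therefore follows from the next theorem.

\begin{theorem}\label{trans}
Let $J$ be summable and percolating, assume \eqref{T}, and let $0<\eps<1$. Then with
positive probability $\G((1+\eps)J)$ has a transient cluster.
\end{theorem}

We use the following standard fact \cite[Chapter 2]{LP}. Suppose that the edges of a
transient graph are mapped to paths of bounded length in a second graph, and that each
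edge of the second graph is used a bounded number of times. Then the second graph has
a transient component.

Passing to a subgroup, we assume that the support of $J$ generates $\Z$. We may also
assume that $J_1>0$. To see this, fix a path from $0$ to $1$ with $\ell$ bonds of
positive intensity, and split $\G(\eps J/2)$ into $\ell$ independent layers. Add the
bond $\{x,x+1\}$ if, for every $i$, the $i$-th bond of the translated path is open in
layer $i$. The added bonds are i.i.d., and by the fact above they do not create
transience.

In this section the constants $c,C$ may depend on $J$ and $\eps$. We write $C(S)$ for
the union of the clusters meeting $S$, and $J(A,A')=\sum_{x\in A,y\in A'}J_{|x-y|}$.
Given $\lambda$, the \emph{pad} at $x$ is $\Lambda_x=[x,x+\lambda)$. Our
renormalization lemma is the following.

\begin{lemma}\label{renorm}
There are a fixed $\lambda$ and arbitrarily large $B$ with the following property. In
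$\G((1+2\eps/3)J)$ one can declare some of the blocks $Q_i=[iB,(i+1)B)$ \emph{good},
and give each good block a \emph{hub} $h_i$ and a set $R_i\subset Q_i$ of
\emph{ports}, so that:
\\(A) $|R_i|\ge0.9B$. The hub $h_i$ is connected to $\Lambda_x$ for every $x\in R_i$,
and to $h_{i+1}$ if $Q_{i+1}$ is good, by paths within distance $3B$ of $Q_i$.
\\(B) The set of good blocks dominates an i.i.d.\ set of density $1-B^{-5}$.
\end{lemma}

We need four more lemmas to prove it. Let $J^N_k=J_k{\bf 1}_{k\le N}$, and define
\[
\Gamma_N(w)=\sum_{k\le N}J_k\min(k,w),\qquad
\Phi_N(v)=\inf\{J^N(A,\Z\setminus A):\ v\le|A|<\infty\}.
\]

\begin{lemma}\label{iso}
We have $\Gamma(w)/\log^2w\to\infty$, and $\Phi_N(rw)\ge\min(J_1r,\Gamma_N(w))$ for
all $r,w\ge1$. In particular, $\liminf_N\Phi_N(v)\to\infty$ as $v\to\infty$.
\end{lemma}
\begin{proof}
Since $\int_{1/w}^\infty(1-\cos k\theta)\theta^{-2}d\theta\le2\min(k,w)$, the
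Cauchy--Schwarz inequality on $[1/w,1/\sqrt w]$ gives
\[
(\halb\log w)^2\le2\Gamma(w)\int_0^{1/\sqrt w}\frac{d\theta}{\psi(\theta)}=o(\Gamma(w)).
\]
Let $|A|\ge rw$. If $A$ has at least $r$ maximal intervals, then at least $r$ pairs of
length one leave it. Otherwise it contains an interval with at least $w$ points. It
then meets at least $\min(k,w)$ residue classes modulo $k$, and a pair of length $k$
leaves $A$ from its largest point in each of them.
\end{proof}

\begin{lemma}\label{pads}
Let $0<\alpha<1$, $\lambda\ge1$ and $p=p(\lambda,\alpha)=(\alpha/2\lambda)^{C\lambda}$,
with $C$ large. One can couple $\G(\alpha J)$ and $\G(pJ)$ so that for every bond
$\{x,y\}$ of the second graph, the first contains $\{x,y\}$ and all the bonds of length
one inside $\Lambda_x$ and $\Lambda_y$. The same holds for $J^N$, with the same $p$.
\end{lemma}
We call the bonds of the second graph \emph{padded}.
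\begin{proof}
Split $\G(\alpha J/2)$ into $\lambda$ layers. Call $x$ wired if, for every $i$, the
$i$-th bond of length one in $\Lambda_x$ is open in layer $i$. Sites are wired
independently, with probability $q\ge(c\alpha/\lambda)^\lambda$. Let $\xi_e=1$ if both
ends of $e$ are wired and $e$ is open in a second copy of $\G(\alpha J/2)$.

Fix $e=\{x,y\}$. Condition on finitely many other variables $\xi_f$, and on which
sites other than $x,y$ are wired. The likelihood of these data when $x$ and $y$ are
both wired is at least $\exp(-2\sum_kJ_k)$ times their likelihood in any other case.
So the conditional probability that $\xi_e=1$ is at least
$cq^2\alpha J_{|x-y|}\ge pJ_{|x-y|}$. This gives the coupling.
\end{proof}

The next lemma is a version of the mid-ball argument of Diskin, Easo, Radhakrishnan,
Sudakov and Tassion \cite{DERST}. That argument was extended to long bonds and finite
target clusters in \cite{monch}.

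\begin{lemma}\label{mid}
Let $1\le\beta\le2$ and $0<\alpha<1$, and assume that in $\G(\beta J^N)$,
\begin{equation}\label{H}
\prob(|C(\Lambda_0)|<V)\le10^{-4}e^{-20/\alpha}.
\end{equation}
Let $I\subset W$ be intervals, possibly equal to $\Z$, such that $W$ contains all the
points within distance $VN+\lambda$ of $I$. Let $S,T\subset W$ be finite and disjoint,
and put
\[
\chi=\inf\{J^N(A,I\setminus A):\ A\text{ finite},\ S\cap I\subset A\subset I\setminus T\}.
\]
Let $\omega_0$ be $\G(\beta J^N)$ on $W\setminus(S\cup T)$, let $\omega'$ be an
independent $\G(2\alpha J^N)$ on $W$, and let $p=p(\lambda,\alpha)$. There is an
absolute constant $c_0>0$ such that, with probability at least $1-2e^{-c_0p\chi}$, one
of the following holds in $\omega_0\cup\omega'$:
\\(i) $S$ is connected to $T$.
\\(ii) There are at least $p\chi/4$ disjoint sets, each made of at least $V$ points
connected to $S$. Each of them is a union of $\omega_0$-clusters that all meet one pad
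$\Lambda_y$, $y\in I$.
\end{lemma}
\begin{proof}
Split $\omega'$ into two copies of $\G(\alpha J^N)$. The first supplies padded bonds,
and we call the bonds of the second \emph{contact bonds}. Put $M=5/\alpha$.

We maintain a finite explored set $X$. It is the disjoint union of $T$, of a set
$S^*\supset S$ whose points are all connected to $S$, and of some \emph{holes}. The
points of any one hole are connected to each other. No bond of $\omega_0$ inside
$W\setminus X$, and no contact bond with an end in $W\setminus X$, has been revealed.
Initially $S^*=S$ and there are no holes.

For $x\in I$, let $Z_x$ be the union of the $\omega_0$-clusters meeting
$\Lambda_x\setminus X$. It is a.s.\ finite. Consider the increasing events
\begin{align*}
A_x&=\{\Lambda_x\cap S^*\ne\emptyset\text{ or }J^N(Z_x,S^*)\ge M\},\\
B_x&=\{\Lambda_x\cap(X\setminus S^*)\ne\emptyset\text{ or }
J^N(Z_x,X\setminus S^*)\ge M\text{ or }|Z_x|\ge V\}.
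\end{align*}
If both fail, then an independent sample of $\G(\beta J^N)$ has no bond between $Z_x$
and $X$ with probability at least $e^{-4M}$. The event $|C(\Lambda_x)|\ge V$ is
decided inside $W$, so \eqref{H} gives $\prob(A_x^c\cap B_x^c)\le10^{-4}$. By Harris'
inequality, one of $A_x,B_x$ has probability at least $0.99$. Let
\[
A=\{x\in I\setminus T:\ \prob(A_x)\ge0.99\}.
\]
This set is finite, it contains $S\cap I$, and $\prob(B_y)\ge0.99$ for all
$y\in I\setminus A$.

View the padded bonds as a Poisson process. In a \emph{trial}, we scan the part of its
intensity between $A$ and $I\setminus A$ that has not been scanned before, until we
find a bond $\{x,y\}$, with $x\in A$. The amounts scanned in successive trials are
independent standard exponentials. We can go on as long as their total is less than
$p\chi$.

Having found $\{x,y\}$, we reveal $Z=Z_x\cup Z_y$ and the contact bonds between $Z$
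and $X$. The padded bond connects all of $Z\cup\Lambda_x\cup\Lambda_y$. The trial
succeeds if this connects $Z\cup\Lambda_x\cup\Lambda_y$ to $S^*$, and in addition
either connects it to $T$ or to a hole, or $|Z_y|\ge V$. Since $e^{-\alpha M}<0.01$,
the conditional probability of success is at least $0.96$. After a success we stop if
$T$ was reached. Otherwise we add to $S^*$ the set $Z$ and any hole that was reached.
After a failure, $Z$ becomes a new hole.

Let $n=\lceil p\chi/2\rceil$. Except with probability $2e^{-c_0p\chi}$, either we reach
$T$, or we perform $n$ trials of which at most $n/4$ fail. In the second case at most
$n/4$ successes absorb a hole. So at least $n/2$ successes have $|Z_y|\ge V$, which
is (ii).
\end{proof}

We now iterate Lemma \ref{mid} with growing pads, following the scheme of
\cite[Proposition 4.1]{monch}. On $\Z$ the iteration has to stop, and the point is to
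find ranges $N$ for which it passes the scale $N$.

\begin{lemma}\label{rounds}
There are a constant $K_0$ and an infinite set of integers $N$, along which
$\Phi_N(N)/\log^2N\to\infty$, such that in $\G((1+\eps/3)J^N)$,
\[
\prob\big(|C(S)|<N\Gamma(N)^3\big)\le\exp\big(-\sqrt{\Phi_N(|S|)}\big)
\]
for every finite $S$ with $\Phi_N(|S|)\ge K_0$.
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_N$. Put $\alpha_j=\eps/(12(j+1)^2)$, $\beta_0=1$ and
$\beta_{j+1}=\beta_j+2\alpha_j$, so that $\beta_j<1+\eps/3$. Let $\prob_j$ be the law
of $\G(\beta_jJ^N)$. Take $V_1\le1/t(N)$ and $V_{j+1}=V_j\sqrt{\Phi(V_j)}$. Suppose
that there are pad lengths $\lambda_j$ such that, with $p_j=p(\lambda_j,\alpha_j)$,
\begin{equation}\label{cond}
\Phi(\lambda_j)\ge K_0(j+1)^4,\qquad p_j\sqrt{\Phi(V_j)}\ge K_0(j+1)
\qquad(1\le j<r).
\end{equation}
We claim that if $K_0$ is large, independently of $N$, then for $1\le j\le r$ and
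$\Phi(|S|)\ge K_0$,
\begin{equation}\label{ind}
\prob_j(|C(S)|<V_j)\le(1-2^{-j})\exp\big(-\sqrt{\Phi(|S|)}\big).
\end{equation}

A set of fewer than $V_1$ points meets no bond of $\G(J)$ longer than $N$ with
probability at least $e^{-2}$. Hence $\prob_0(|C(\Lambda_0)|<V_1)$ is at most $e^2$
times the probability that $\Lambda_0$ misses the infinite cluster of $\G(J)$. So
\eqref{H} holds for $\beta_0,\alpha_0,V_1$ and a constant $\lambda_0$. Lemma \ref{mid},
with $I=W=\Z$ and $T=\emptyset$, gives \eqref{ind} for $j=1$.

Assume \eqref{ind} for some $j<r$. Applied to a pad of length $\lambda_j$, it gives
\eqref{H} for $\beta_j,\alpha_j,V_j$. Condition on the set $S'=C(S)$ at intensity
$\beta_j$, assume that $|S'|\ge V_j$, and apply Lemma \ref{mid} to $S'$. Here
$\chi\ge\max(\Phi(V_j),\Phi(|S|))$. By \eqref{cond}, the set grows to size at least
$V_jp_j\chi/4\ge V_{j+1}$, except with probability
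\[
2\exp\big(-c_0K_0(j+1)\sqrt{\Phi(|S|)}\big)\le2^{-j-1}\exp\big(-\sqrt{\Phi(|S|)}\big).
\]
This proves the claim. It remains to choose $N$ and $r$ so that \eqref{cond} holds and
$V_r\ge N\Gamma(N)^3$. Note that $\Gamma_N(w)=\Gamma(w)-wt(N)$ for $w\le N$.

\medskip\noindent
\emph{Case 1: there are arbitrarily large $w$ with $t(w\sigma^3)\le1/(w\sigma)$, where
$\sigma=\Gamma(w)$.} Take $N=\lfloor w\sigma^3\rfloor$ and $V_1=w\sigma$. Lemma
\ref{iso} gives $\Phi(V_1)\ge c\sigma$. Since $\log N\le C\log w$, it also gives
$\Phi(N)/\log^2N\to\infty$. By concavity $\Gamma(N)\le\sigma^4$, so
$N\Gamma(N)^3\le V_1\sigma^{14}$. Each step multiplies $V_j$ by at least
$\sigma^{1/3}$, so $r=43$ is enough. By Lemma \ref{iso} the finitely many $\lambda_j$
can be chosen independently of $N$, and then \eqref{cond} holds for large $N$.

\medskip\noindent
\emph{Case 2: otherwise.} For all large $w$ we have
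$\Gamma(w\sigma^3)\ge w\sigma^3t(w\sigma^3)\ge\sigma^2$. Start from a large $w_0$, and
put $\sigma_i=\Gamma(w_i)$ and $w_{i+1}=w_i\sigma_i^3$. Then
$\sigma_{i+1}\ge\sigma_i^2$, and so $w_{i+1}\le w_0\sigma_i^6$. Therefore
$\Gamma(w)\ge(w/w_0)^{1/6}$ for all $w\ge w_0$.

If $t(N)\le N^{-1/2}$ for infinitely many $N$, we use these $N$. For them,
$\Gamma_N(w)\ge\Gamma(w)-1$ when $w\le\sqrt N$. If not, then $t(n)-n^{-1/2}$ is
positive for $n\ge n_0$ and tends to zero, and we let $N$ run over its successive
minima. For integers $n_0\le w\le\sqrt N$ we then have
\[
\Gamma_N(w)\ge w(t(w)-t(N))\ge\sqrt w-1 .
\]
In both cases Lemma \ref{iso} gives $\Phi(v)\ge v^{1/15}$ for $C\le v\le N$, and hence
$\Phi(v)\ge v^{1/75}$ for $C\le v\le N^5$.

Take $V_1=\min(N,1/t(N))$, which tends to infinity, and let $r$ be the first index
with $V_r\ge N\Gamma(N)^3$. For $j<r$ we have $V_j\le N^5$, so
$V_{j+1}\ge V_j^{1+1/150}$. Thus $r=O(\log\log N)$, and we can take
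$\lambda_j=C(j+1)^{300}$. Now $\log(1/p_j)$ grows polynomially in $j$, while
$\log\Phi(V_j)\ge c(1+1/150)^j\log V_1$. So \eqref{cond} holds for large $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{renorm}]
Take a large $N$ from Lemma \ref{rounds}, and put
\[
V=N\Gamma(N)^3,\qquad L=\lceil\Gamma(N)^2\rceil,\qquad n=NL,\qquad B=n\lceil VN\rceil .
\]
All of these are at most $N^C$. We call an event \emph{negligible} if its probability
tends to zero faster than every power of $N$. Let $\omega=\G((1+\eps/3)J^N)$, and let
$\omega^+$ be its union with an independent $\G(\eps J^N/3)$. By Lemmas \ref{iso} and
\ref{rounds}, we can fix $\lambda$, independently of $N$, so that $\omega$ satisfies
\eqref{H} with $\alpha=\eps/6$. For large $N$ we have $V\ge10\lambda n$.

A path \emph{crosses} $[a,b]$ if it joins $(-\infty,a]$ to $[b,\infty)$. If $\omega$
crosses neither $[-2n,0]$ nor $[n,3n]$, then $|C([0,n])|<V$. By Harris' inequality, a
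given interval of length $2n$ fails to be crossed with probability at most
$\exp(-\halb\sqrt{\Phi_N(N)})$. This is negligible.

Next, let $I_j=[jn,(j+1)n]$ and $W_j=[jn-2VN,jn+2VN]$. Condition on the clusters $S$
and $T$ of two given points of $I_j$ in $\omega|_{W_j}$, and suppose that they are
distinct and both cross $I_j$. Each run of $N$ consecutive sites of $I_j$ meets both
$S$ and $T$. So in Lemma \ref{mid} we have $\chi\ge J_1L$.

In case (ii) of that lemma, at least $cL$ distinct clusters of $\omega|_{W_j}$ meet
$[jn,(j+2)n]$ and have at least $V/\lambda\ge10n$ points. Each of them contains a bond
leaving this interval. The number of such bonds is dominated by a Poisson variable of
mean $4\Gamma(N)$, so this event is negligible. There are at most $(n+1)^2$ pairs of
points, and $L\ge\log^4N$. Hence the following event has a negligible complement:
\begin{quote}
$F_j$: $\omega$ crosses $I_j\cup I_{j+1}$, and all the clusters of $\omega|_{W_j}$
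that cross $I_j$ are connected to each other in $\omega^+|_{W_j}$.
\end{quote}

Call $x$ a port if some $\omega$-path from $\Lambda_x$ leaves $[x-3n,x+3n]$. Such a
path, stopped when it first leaves, crosses some $I_j$ near $x$. By \eqref{H}, $x$ is
a port with probability at least $0.99$. This event depends only on bonds within
distance $4n$ of $x$. Applying Hoeffding's inequality in each residue class modulo
$10n$, we see that the event that fewer than $0.9B$ sites of $Q_i$ are ports is
negligible.

Call $Q_i$ good if it has at least $0.9B$ ports and $F_j$ holds for every $I_j$ meeting
$Q_{i-1}\cup Q_i\cup Q_{i+1}$. Let $h_i$ be a point of a minimal path crossing one of
the intervals $I_j\subset Q_i$. The crossings of consecutive intervals $I_j$ are all
connected, and (A) follows.

Goodness depends only on bonds within distance $2B$ of $Q_i$, and being bad is
negligible. By \cite[Theorem 1.3]{LSS}, a process on $\Z$ with a fixed range of
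dependence and failure probability $\delta$ dominates an i.i.d.\ process with failure
probability $C\delta^{1/C}$. This gives (B).
\end{proof}

The last step uses the following consequences of Theorem \ref{net}. They are proved in
Section \ref{elnet}.

\begin{corollary}\label{random}
There is an absolute constant $\delta_0>0$ such that the following hold.
\\(A) Let $\Delta\ge1$. Assume that every $v\in V$ has $c_v\le\Delta$, and has
effective resistance at most $1/2$ to $\partial$. Delete each $v\in V\setminus\{o\}$
independently with probability $\delta\le\delta_0\Delta^{-4}$, and let $c'$ be what
remains of $2c$. Then $\E\,U(c')\ge1/\sqrt2$.
\\(B) If $a$ and $b$ are conductances, and the $\xi_e$ are independent Poisson
variables with means $b_e/\eta$, then $\E\,U(a+\xi)\ge U(a+b)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{trans}]
Take $\lambda$ and a large $B$ from Lemma \ref{renorm}. Couple the good blocks with an
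i.i.d.\ subset of \emph{alive} blocks, of density $1-B^{-5}$, and condition on $Q_0$
being alive. The remaining $\G(\eps J/3)$ supplies independent padded bonds $\G(pJ)$,
where $p=p(\lambda,\eps/3)$ does not depend on $B$.

\medskip\noindent
\emph{The coarse network.} For $l\ge1$ put
\[
\hat J_l=B\sum_{k:\ l-1/2\le k/B<l+1/2}J_k,\qquad
c_{i,i+l}=\alpha\hat J_l+B{\bf 1}_{l=1},\qquad\alpha=\eta p/160 .
\]
Then $c_i\le CB$. Let $f$ be finitely supported, and put
$\tilde f(x)=f(\lfloor x/B\rfloor)$ and $e_l=\sum_i(f(i+l)-f(i))^2$. If $l$ is the
integer nearest to $k/B$, then
\[
\sum_x(\tilde f(x+k)-\tilde f(x))^2\le2B(e_l+e_1).
\]
So the $J$-energy of $\tilde f$ is at most $C$ times the $c$-energy of $f$. By
\eqref{T} and the Riemann--Lebesgue lemma, the Green function of the network $J$ tends
to zero at infinity. Hence the $J$-capacity of $[0,B)$ tends to infinity with $B$. So
for large $B$, the resistance from any vertex to infinity in $c$ is at most $1/2$.

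Fix a large $n$, and identify all the blocks with $|i|>n$ to one vertex $\partial$. We
treat these blocks as alive, and all their sites as ports. Let $c'$ be $2c$ restricted
to the alive blocks, and let $m$ be its magnetization. By Corollary \ref{random}(A),
$\E\,m_0\ge1/\sqrt2$.

\medskip\noindent
\emph{The fine network.} Its vertices are $\partial$, and abstract copies of the hubs
and ports of the alive blocks with $|i|\le n$. Put $a=B^2$ between a hub and each of
its ports, and between the hubs of adjacent alive blocks. Put $b_{xy}=\eta pJ_{|x-y|}$
between ports of different blocks. We claim that, with $o$ the hub of $Q_0$,
\begin{equation}\label{lift}
U(a+b)\ge m_0/\sqrt2 .
\end{equation}
We may discard the blocks with $m_i=0$. Extend $m$ to be constant on each block. For
$f$ vanishing at $\partial$, let
\[
\en(f)=\sum_{\{x,y\}}(a+b)_{xy}m_xm_y(f_x-f_y)^2,
\]
and write $f_i$ for the value of $f$ at the $i$-th hub.

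For alive blocks $i<j=i+l$, consider the pairs $(x,y)\in R_i\times R_j$ with
$l-1/2\le(y-x)/B<l+1/2$. Each admissible length occurs at least $B/2-B/5$ times.
Summing over these pairs, we get
\[
2\alpha\hat J_l(f_i-f_j)^2\le20\alpha\sum J_{y-x}
\big[(f_i-f_x)^2+(f_x-f_y)^2+(f_y-f_j)^2\big].
\]
Multiply by $m_im_j$ and sum over $i<j$. By Lemma \ref{basic}(C), the total
coefficient of $(f_i-f_x)^2$ is at most $10m_i\sum_jc'_{ij}m_j\le CBm_i^2$. Since
$20\alpha=\eta p/8$, for large $B$ we obtain
\[
\sum_{i<j}c'_{ij}m_im_j(f_i-f_j)^2\le\en(f)/8 .
\]
By Lemma \ref{basic}(A) the left side is at least $m_i^2f_i^2$, for every $i$. Also
$m_i^2(f_x-f_i)^2\le\en(f)/8$ for $x\in R_i$. Hence $m_x^2f_x^2\le\en(f)/2$ at every
vertex of the fine network.

Put $u_x=m_x/\sqrt2$ for $x\ne\partial$, and $u_\partial=1$. In the network
$(a+b)_{xy}u_xu_y$, the resistance from $x$ to $\partial$ is then at most $m_x^{-2}$.
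Lemma \ref{basic}(B) gives \eqref{lift}.

\medskip\noindent
\emph{Conclusion.} Let $\xi$ count the padded bonds between ports of different blocks.
By \eqref{lift} and Corollary \ref{random}(B), $\E\,U(a+\xi)\ge1/2$. So with
probability at least $1/3$ we have $U(a+\xi)\ge1/4$. By Lemma \ref{basic}(A), the
resistance from $o$ to $\partial$ in $a+\xi$ is then at most $16$.

Now let $n\to\infty$. The energy of a finitely supported function in these finite
networks is eventually equal to its energy in the infinite network $a+\xi$. So the
component of $o$ in the infinite network is transient with probability at least $1/3$.
Given the set of edges with $a+\xi>0$, their conductances have bounded expectations.
By Lemma \ref{peres}, the component is also transient with unit conductances.

Finally, discard the ports that have no padded bond, as they are leaves. The pad of
every remaining port $x$ is internally connected. So Lemma \ref{renorm}(A) maps the
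edges of $a$ to open paths of bounded length, each bond being used a bounded number of
times. The edges of $\xi$ are open bonds themselves. Hence $\G((1+\eps)J)$ has a
transient cluster with positive probability.
\end{proof}

\section{The recurrence proof}\label{rec}
The following lemma is due to Peres \cite[Lemma 4.3]{berger}. For this weighted form,
see \cite{B1}.

\begin{lemma}\label{peres}
Let $c$ be a recurrent network, and let $c'$ be random conductances with
$\E\,c'_e\le Kc_e$ for all $e$. Then a.s.\ every component of $c'$ is recurrent.
\end{lemma}
\begin{proof}
Fix a vertex $x$. There are finitely supported functions $f_n$ with $f_n(x)=1$ whose
$c$-energies tend to zero. By Fatou's lemma, their $c'$-energies a.s.\ have lower
limit zero.
\end{proof}

Theorem \ref{main}(I) follows by taking $c_{xy}=J_{|x-y|}$, and letting $c'$ be the
indicator of the open bonds.

\section{Random electrical networks}\label{elnet}
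We use the notation of Section \ref{intronet}. The matrix $D$ is the unique minimizer
of the strictly convex proper function ${\rm tr}\,D-\log\det(D-c)$. It is a smooth
function of $c$ by the implicit function theorem, because the Hessian $(Q_{xy}^2)$ is
positive definite. Since $H$ has nonpositive entries off the diagonal, we have
$0\le Q_{xy}\le1$, and $Q_{xy}>0$ exactly when $x$ and $y$ are connected. By
continuity, it is enough to treat connected networks.

Put $\hat c_{pq}=c_{pq}m_pm_q$. For an edge $e=\{p,q\}$ and a function $\phi$, write
\[
\nabla\phi=\phi_p-\phi_q,\qquad\bar\phi=\halb(\phi_p+\phi_q),\qquad
\phi^-\phi^+=\phi_p\phi_q .
\]
We write $\av{A}=\sum_e\hat c_eA_e$, $\en(\phi)=\av{(\nabla\phi)^2}$ and
$L\phi(p)=\sum_q\hat c_{pq}(\phi_p-\phi_q)$. Sums over vertices run over $V$. Let
$g_w$ be the potential in $\hat c$ of a unit current from $w$ to $\partial$, with
$g_w(\partial)=0$, and let $R_w=g_w(w)$. Thus $0\le g_w(p)\le\min(R_w,R_p)$.

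We use three standard facts. First,
$R_w=\max\{2\phi_w-\en(\phi):\phi_\partial=0\}$, so the resistance is a convex
decreasing function of the conductances. Second, by Thomson's principle, the
resistance for conductances $q_e\hat c_e$ is at most $\av{(\nabla g_w)^2/q}$. Third,
if $F>0$ and $h_\partial=0$, then
\begin{equation}\label{gs}
\av{F^-F^+(\nabla h)^2}=\en(Fh)-\sum Fh^2LF .
\end{equation}

\begin{lemma}\label{basic}
(A) $m_w^2(1+R_w)=1$ for $w\in V$. In particular, the resistance from $w$ to
$\partial$ in $c$ is at most $m_w^{-2}$.
\\(B) Let $u>0$ with $u_\partial=1$, and let $R^u$ be the resistance for the
conductances $c_{pq}u_pu_q$. If $u_w^2(1+R^u_w)\le1$ for all $w\in V$, then $u\le m$.
\\(C) All the entries of $Q$ and $D$ are nondecreasing in $c$. For $w\in V$ we have
$\sum_pc_{wp}m_p=D_wm_w$ and $1\le D_w\le1+c_w$.
\\(D) If $\tilde c\ge c$ and $\sum_e(\tilde c_e-c_e)\le1$, then
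$H/4\le\tilde H\le4H$ as quadratic forms. For a single pair $e$, we have
$\partial_eD\le2H$.
\end{lemma}
\begin{proof}
(A) We have $Hm=\delta_\partial$. Hence $\en(\phi)=(m\phi)^TH(m\phi)$ when
$\phi_\partial=0$. The inverse of the restriction of $H$ to $V$ is $Q-mm^T$, so
$m_w^2R_w=1-m_w^2$. The second statement holds because $\hat c\le c$.

(B) Suppose that $\rho=\max u/m>1$, and that the maximum is attained at $w$. Then
$R^u_w\ge R_w/\rho^2$, so $u_w^2(1+R_w^u)\ge m_w^2(\rho^2+R_w)>1$. This is a
contradiction.

(C) By (A) and (B), $m$ is nondecreasing in $c$. Any vertex can play the role of
$\partial$, so the same is true of $Q$. The rest follows from $Hm=\delta_\partial$ and
$D_w=1+\sum_pc_{wp}Q_{wp}$.

(D) Let $\rho_i$ be the eigenvalues of $Q\tilde H$. Since $Q-\tilde Q$ has zero
diagonal,
\[
\sum_i(\rho_i+\rho_i^{-1}-2)={\rm tr}\big[(\tilde H-H)(Q-\tilde Q)\big]
\le2\sum_e(\tilde c_e-c_e)\le2 .
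\]
So $1/4\le\rho_i\le4$. Next put $A=\partial_eD$ and $E=\partial_ec$. The matrix
$\partial_eQ=Q(E-A)Q$ has zero diagonal, so ${\rm tr}(QAQA)={\rm tr}(QAQE)$. By
Cauchy--Schwarz, the Hilbert--Schmidt norm of $Q^{1/2}AQ^{1/2}$ is at most that of
$Q^{1/2}EQ^{1/2}$, which is at most $2$.
\end{proof}

By part (A), the formula
\[
\Pi\phi(w)=m_w^2\big[\phi_\partial+\av{\bar\phi\,(\nabla g_w)^2}\big]
\]
defines a Markov kernel, whose chain is absorbed at $\partial$. Summation by parts
gives, when $\phi_\partial=0$,
\begin{equation}\label{gen}
(\phi-\Pi\phi)(w)=m_w^2\Big[\phi_w+\halb\sum g_w^2L\phi\Big].
\end{equation}
Let $d\ge0$ be a direction in the space of conductances. Put $\hat d_{pq}=d_{pq}m_pm_q$,
and let $z$ be the derivative of $\log m$ in this direction, so $z\ge0$.
Differentiating part (A) and the equation $Hm=\delta_\partial$ gives, on $V$,
\begin{gather}
z=\Pi z+\sigma,\qquad\sigma(w)=\halb m_w^2\sum_e\hat d_e(\nabla g_w)^2,\label{resp}\\
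Lz(p)=\sum_q\hat d_{pq}-\nu_p,\qquad\nu_p=m_p^2\,\partial_dD_p\ge0 .\label{lap}
\end{gather}

\begin{proof}[Proof of Theorem \ref{net}(A)]
Let $e=\{x,y\}$ with $m_x\le m_y$, let $\kappa=m_xm_y$, and take $d={\bf 1}_e$. If
$y=\partial$, the terms at $y$ below are zero. We use throughout that
$m_p^2\phi_p^2\le\en(\phi)$ when $\phi_\partial=0$. By \eqref{lap},
\begin{equation}\label{zb}
z_w\le\kappa(g_w(x)+g_w(y))\le\kappa g_w(x)+1,\qquad z_y\le2,\qquad z_x\le2m_y/m_x .
\end{equation}
By Lemma \ref{basic}(D), $\sum\nu\phi^2\le2\en(\phi)$ when $\phi_\partial=0$.

Put $z'=(z-10)_+$ and $z''=\min(z,10)$. Choose a small absolute constant $\zeta$, and
then a much smaller one $\eta$. Define
\[
F=F_1F_2,\qquad F_1=1+\zeta z',\qquad F_2=1+\eta\big(z''+(z'')^2\big).
\]
Then $F$ is a convex function of $z$, with slope between $\eta$ and $2\zeta$. Hence
\begin{equation}\label{Fb}
LF\le2\zeta\kappa(\delta_x+\delta_y),\qquad F_y\le2,\qquad F_x\le2m_y/m_x .
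\end{equation}
Fix $w\in V$, and write $g=g_w$ and $R=R_w$. Let $\tilde R$ be the resistance from $w$
to $\partial$ for the conductances $(\hat c+\kappa{\bf 1}_e)F^-F^+$. We shall prove
that
\begin{equation}\label{goal}
F_w^2(1+\tilde R)\le1+R .
\end{equation}
Lemma \ref{basic}(B), applied to $u=mF$, then gives
$U(c+{\bf 1}_e)\ge m_o(1+\eta z_o)$, which is the assertion.

\medskip\noindent
\emph{Case 1: $z_w>10$.} Put $X=m_xg(x)$. By \eqref{zb}, $X\ge9/m_y$. So
$m_yg(y)\le X/9$ and $z_w\le2X$, and therefore $F_w^2\le1+24\zeta X^2$.

Let $h_\partial=0$ and $\phi=Fh$. By \eqref{gs} and \eqref{Fb}, the energy of $h$ in
the new network is at least
\begin{align*}
&\en(\phi)+\kappa F_xF_y(h_x-h_y)^2-2\zeta\kappa(F_xh_x^2+F_yh_y^2)\\
&\qquad\ge\en(\phi)+\halb\kappa F_x(h_x-h_y)^2-12\zeta m_y^2\phi_y^2\\
&\qquad\ge\en(\phi)+\tfrac14(m_x\phi_x-\rho\,m_y\phi_y)^2-12\zeta m_y^2\phi_y^2,
\end{align*}
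where $\rho=F_xm_x/(F_ym_y)\le2$. Now $F_w^2\tilde R$ is the maximum of $2\phi_w$ minus
this energy. Also $2\phi_w-\en(\phi)=R-s^2$, where $s^2=\en(\phi-g)$. Hence
\[
F_w^2\tilde R\le R-\min_{s\ge0}
\Big[s^2+\tfrac14\big(\tfrac79X-3s\big)_+^2-12\zeta\big(\tfrac19X+s\big)^2\Big].
\]
For small $\zeta$ the minimum is at least $24\zeta X^2$, and \eqref{goal} follows.

\medskip\noindent
\emph{Case 2: $z_w\le10$.} Put $u=\zeta z'$, which vanishes at $w$, $y$ and
$\partial$. Consider first the conductances $(\hat c+\kappa{\bf 1}_e)F_1^-F_1^+$. Let
$h$ be the potential of the unit current from $w$ in this network, let $R-\Delta$ be
its resistance, and put $\xi=g-h$. Then
\begin{equation}\label{gain}
\Delta\ge\en(\xi)+2\av{\bar u(\nabla h)^2}+\kappa F_1(x)(h_x-h_y)^2 .
\end{equation}
Test the equation for $h$ against $\xi/F_1$, and the equation for $g$ against $u\xi$.
This gives
\begin{align*}
\av{\bar u\nabla h\nabla\xi}-\av{\bar\xi\,\nabla h\nabla u}
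&=\en(\xi)-\kappa(h_x-h_y)(\xi_x-F_1(x)\xi_y),\\
\av{\bar u\nabla g\nabla\xi}+\av{\bar\xi\,\nabla g\nabla u}&=0 .
\end{align*}
Adding the two, we obtain
\begin{equation}\label{ident}
\av{\bar u(\nabla g)^2}+\halb\sum\xi^2Lu
=\av{\bar u(\nabla h)^2}+\en(\xi)-\kappa(h_x-h_y)(\xi_x-F_1(x)\xi_y).
\end{equation}

By \eqref{lap}, $Lu=\zeta[\kappa(\delta_x+\delta_y)-\mu]$, where $\mu=\nu+Lz''$. We
have $\mu\ge0$, since $Lz''\ge Lz$ where $z\le10$, and $Lz''\ge0$ elsewhere. Formula
\eqref{gs}, with $1+z''$ in place of $F$, shows that
$\sum\xi^2Lz''/(1+z'')\le\en(\xi)$. Therefore $\sum\mu\xi^2\le33\,\en(\xi)$.
Furthermore, by \eqref{Fb} and \eqref{gain},
\[
\kappa|h_x-h_y||\xi_x|\le\tfrac14\zeta\kappa\xi_x^2+\Delta/\zeta,\qquad
\kappa F_1(x)|h_x-h_y||\xi_y|\le\sqrt2\,\Delta .
\]
Inserting these bounds in \eqref{ident} gives
\[
\av{\overline{z'}\,(\nabla g)^2}+\kappa(\xi_x^2+\xi_y^2)\le C\zeta^{-2}\Delta .
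\]
Together with \eqref{gain}, this also bounds $\kappa(g(x)-g(y))^2$. We conclude that
\begin{equation}\label{slack}
m_w^2\Delta\ge c\,\zeta^2\,Y,\qquad\text{where }Y=\Pi z'(w)+\sigma(w).
\end{equation}
Here and below, $c$ and $C$ used as constants are absolute.

Now put $f=F_2/F_2(w)$, which is uniformly close to $1$. The number $F_w^2\tilde R$ is
the resistance for the conductances
\[
(\hat c+\kappa{\bf 1}_e)f^-f^+F_1^-F_1^+\ \ge\
\halb\hat c\,(2f^-f^+-1)+\halb(\hat c+\kappa{\bf 1}_e)F_1^-F_1^+ .
\]
By convexity and Thomson's principle,
\[
F_w^2(1+\tilde R)\le f_\partial^{-2}
+\Big\langle\frac{f^-f^+}{2f^-f^+-1}(\nabla g)^2\Big\rangle-\frac\Delta2 .
\]
Expanding around $f=1$ and using \eqref{slack}, we get
\[
m_w^2F_w^2(1+\tilde R)\le1-2\,\Pi(f-1)(w)+C\,\Pi\big((f-1)^2\big)(w)-c\,\zeta^2Y .
\]
Put $\tau=z''-z_w$. Then $F_2(w)(f-1)=\eta[(1+2z_w)\tau+\tau^2]$, and
$\Pi\tau(w)=-Y$ by \eqref{resp}. So the right side is at most
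\[
1+(42\eta-c\,\zeta^2)Y-(\eta-C\eta^2)\,\Pi(\tau^2)(w).
\]
For small $\eta$ this is at most $1$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{net}(B)]
Let $c^s$ be $c$ with the conductances at $v$ multiplied by $s$. Let $h^s(w)$ be the
probability that the chain $\Pi$ of $c^s$, started at $w$, visits $v$.

\medskip\noindent
\emph{Step 1: changing $s$.} Let $z=\partial\log m/\partial\log s$ and
$Z=z+\delta_v$. In \eqref{resp} we now have $\sigma=\Pi\delta_v$. So
$Z=\Pi Z+\delta_v$, and hence $Z=Z_vh^s$. By \eqref{lap}, $LZ\le0$ off $v$. Since
$0\le g_v\le R_v$, it follows that $\sum g_v^2LZ\ge R_v\sum g_vLZ=R_vZ_v$. Then
\eqref{gen} at $v$ gives $1\ge m_v^2Z_v(1+R_v/2)\ge Z_v/2$. Thus
\begin{equation}\label{zh}
1\le Z_v\le2,\qquad h^s(o)\le z_o\le2h^s(o).
\end{equation}
Put $Y_w(s)=m_w(c^s)^{-2}$ for $w\ne v$, and $Y_v(s)=(s\,m_v(c^s))^{-2}$. By
\eqref{zh}, $Y_v(1)<Y_v(s)\le s^{-4}Y_v(1)$ for $s<1$.

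For $s,t>0$ let $F=(Y(t)/Y(s))^{1/2}$. The conductances $\hat c$ at $s$ are those at
$t$, multiplied by $F^-F^+$. Thomson's principle and Lemma \ref{basic}(A) give
$F^{-2}\le\Pi(F^{-2})$ off $v$, for the kernel at $t$. By the maximum principle,
\[
Y_o(s)-Y_o(t)\le k_t\,(Y_v(s)-Y_v(t)),\qquad k_t=h^t(o)Y_o(t)/Y_v(t).
\]
Applying this to the pairs $(s,1)$ and $(1,s)$ shows that $k_s\le k_1$ for $s<1$.
Therefore
\begin{equation}\label{scale}
h^s(o)\le s^{-4}h^1(o)\qquad(0<s\le1).
\end{equation}

\medskip\noindent
\emph{Step 2: removing a light vertex.} Assume that $c_v\le1/100$. We show that
\begin{equation}\label{light}
U(c)-U(c\setminus v)\le C\,U(c)\,h^1(o).
\end{equation}
Fix $0<s<1$, and use tildes for $c^s$. Take $F$ as in Step 1 with $t=1$, and put
$y=1-F$, so that $0\le y<1$. For $p\ne v$, Lemma \ref{basic}(C) gives
$LF(p)=m_p\tilde m_p(D_p-\tilde D_p)\ge0$.

Let $\xi_\partial=0$ and $\phi=\tilde m\xi$. The vector $mF\xi$ differs from $\phi$
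only at $v$, and by at most $|\phi_v|$. We have $H\le4\tilde H$, $D_v\le2$ and
$\phi_v^2\le\phi^T\tilde H\phi$. Hence
\begin{equation}\label{hardy}
\en(F\xi)\le(2+\sqrt2)^2\,\phi^T\tilde H\phi\le12\,\av{F^-F^+(\nabla\xi)^2}.
\end{equation}
Fix $w\in V\setminus\{v\}$, write $g=g_w$, and put $\Theta=y+100y^2$. We claim that
\begin{equation}\label{sub}
\Theta(w)\le\Pi\Theta(w)+C\,\Pi\delta_v(w).
\end{equation}

Suppose first that $y_w\le1/200$. Put $f=F/F_w$. Let $g+\xi$ and $R'$ be the potential
and the resistance from $w$ for the conductances $\hat cf^-f^+$, and put
$X=\av{f^-f^+(\nabla\xi)^2}$. Then
\[
X=R'-2R_w+\av{f^-f^+(\nabla g)^2}=\xi_w-\av{f^-f^+\nabla g\nabla\xi}.
\]
Since $\xi_w=\av{\nabla g\,\nabla((2-f)f\xi)}$, the last expression is equal to
$2\av{(1-\bar f)\nabla g\,\nabla(f\xi)}$. By Cauchy--Schwarz and \eqref{hardy},
$X\le48\av{(1-\bar f)^2(\nabla g)^2}$. We also have $m_w^2(F_w^2+R')=1$ and
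$F_w^2=f_\partial^{-2}\le1-2(f_\partial-1)+3(f_\partial-1)^2$. Combining these facts,
\[
1\le1-2\,\Pi(f-1)(w)+49\,\Pi\big((f-1)^2\big)(w).
\]
With $\tau=y-y_w$, this gives $\Pi\tau(w)\ge-50\,\Pi(\tau^2)(w)$. So
\[
\Pi\Theta(w)-\Theta(w)=(1+200y_w)\,\Pi\tau(w)+100\,\Pi(\tau^2)(w)\ge0 .
\]

Suppose now that $y_w>1/200$. Since $Ly\le0$ off $v$, we have $y_w\le g(v)/R_v$. Put
$M=\sum_pc_{vp}m_p$, so that $m_v\le M\le1/100$. Then $R_v\ge1/(2m_v^2)$, and so
$g(v)\ge1/(400m_v^2)$. The total weight $\hat c_v=m_vM$ is at least $m_v^2$.

The neighbors $p$ with $m_p\ge50M$ carry at least half of $\hat c_v$. For them,
$g(p)\le m_p^{-2}\le g(v)/2$. Therefore
\[
\Pi\delta_v(w)\ge\tfrac1{16}m_w^2\hat c_vg(v)^2,\qquad\hat c_vg(v)^2\ge400^{-2}.
\]
Since $Ly(v)\le\hat c_v$, formula \eqref{gen} gives
\[
(y-\Pi y)(w)\le m_w^2\big(1+\halb\hat c_vg(v)^2\big)\le C\,\Pi\delta_v(w).
\]
As $\Theta$ is a convex increasing function of $y$ with bounded slope, \eqref{sub}
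follows.

By \eqref{sub}, the function $\Theta+C\delta_v$ is $\Pi$-subharmonic off $v$. So
$y_o\le(101+C)h^1(o)$. Letting $s\to0$ gives \eqref{light}.

\medskip\noindent
\emph{Step 3.} For a general $c$, let $s_0=\min(1,1/(100c_v))$. By \eqref{zh} and
\eqref{scale}, $U(c)-U(c^{s_0})\le s_0^{-4}U(c)h^1(o)$. By \eqref{light} and
\eqref{scale}, $U(c^{s_0})-U(c\setminus v)\le Cs_0^{-4}U(c)h^1(o)$. Finally, by
\eqref{zh}, $U(c)h^1(o)\le\sum_{e\ni v}c_e\partial_eU(c)$.
\end{proof}

The two interpolations below are in the spirit of Aizenman and Grimmett \cite{AG}.

\begin{proof}[Proof of Corollary \ref{random}]
(A) Lemma \ref{basic}(B), with $u=1/\sqrt2$ on $V$, gives $U(c)\ge1/\sqrt2$. For
$0\le t\le1$, let $c(t)$ be what remains of $(1+t)c$ when the vertices are deleted
with probability $t\delta$. By Theorem \ref{net}(B),
\[
\frac d{dt}\E\,U(c(t))\ge\big(\halb-4\delta K(1+2\Delta)^4\big)\,
\E\sum_ec_e(t)\,\partial_eU(c(t)).
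\]
This is nonnegative if $\delta_0$ is small.

(B) Let $c(t)=a+(1-t)b+\xi(t)$, where the $\xi_e(t)$ are independent Poisson processes
of rates $b_e/\eta$. By Theorem \ref{net}(A),
\[
\frac d{dt}\E\,U(c(t))=\sum_eb_e\,
\E\Big[\frac{U(c(t)+{\bf 1}_e)-U(c(t))}\eta-\partial_eU(c(t))\Big]\ge0 .\qedhere
\]
\end{proof}

\section{Critical behavior}
We use two known results. The first is Theorem 2.6 of \cite{berger}, which was quoted
after Theorem \ref{crit}. The second is due to Newman and Schulman \cite{NS}: there
are $q_0<1$ and $\beta_0<\infty$ such that $\G(\beta_0k^{-2})$, restricted to an
i.i.d.\ set of sites of density $q_0$, percolates. The comparison of explorations by
relative entropy is borrowed from \cite{DM}.

\begin{proof}[Proof of Theorem \ref{crit}]
We may assume that $a\le1$. Condition \eqref{R} implies that $\Gamma(n)\to\infty$, so
$P_k\ge k^{-2}$ for all $k$ beyond some $k_0$. If $\Gamma(n)>n^{1/4}$ for all large
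$n$, then $k^2P_k\ge k^{a/2}$ and Berger's theorem applies. So let $n\to\infty$ along
integers with $\Gamma(n)\le n^{1/4}$, and put $A=\Gamma(n)^a$ and $\gamma=A^{-1/20}$.

Let $\theta>0$ be the density of the infinite cluster. Consider percolation restricted
to $I=[0,n)$, and let $q(v)$ be the expected fraction of sites in clusters of size at
least $v$. The expected number of bonds leaving $I$ is at most $2\Gamma(n)$. Hence
$q(v)\ge\theta-2v\Gamma(n)/n$, and so $q(v_0)\ge\theta/2$ for
$v_0=\theta n/(4\Gamma(n))$. By \eqref{R}, treating $k\ge\sqrt n$ and $k<\sqrt n$
separately,
\begin{equation}\label{low}
P_k\ge A/(4m^2)\qquad\text{whenever }m\ge v_0\text{ and }k_0\le k\le2m .
\end{equation}
We claim that, uniformly in $v_0\le v\le m\le\min(n,vA^{1/4})$,
\begin{equation}\label{step}
q(\gamma m/2)\ge q(v)-o(1).
\end{equation}

Put $\iota=A^{1/8}/(vm)$, and subtract $\iota$ from $J_k$ for $k_0\le k\le2m$. To
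decide whether a cluster has at least $v$ sites, we examine $O(vm)$ of the modified
pairs. By \eqref{low}, each of them contributes $O(\iota^2m^2/A)$ to the relative
entropy of the two explorations. The total is $O(A^{-1/2})$. By Pinsker's inequality,
the modification changes $q(v)$ by $o(1)$.

Condition on the modified configuration, and mark the sites in clusters of size at
least $v$. Divide $I$ into intervals with lengths between $m$ and $2m$. Repeatedly
remove all the marks from any interval with fewer than $\gamma m$ marks, and from any
cluster with fewer than $\gamma v$ marks. At most $2\gamma n$ marks are lost.

Now restore the intensity $\iota$, and explore from a marked site, one cluster at a
time. As long as fewer than $\gamma m/2$ sites have been reached, each marked site
that was reached can test $\gamma m/3$ fresh pairs. These pairs lead to unreached
marked sites in its own interval, at distance at least $k_0$. So the number of new
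clusters found from each cluster dominates a binomial variable with mean of order
$\gamma^2vm\iota=A^{1/40}$. The corresponding branching process survives with
probability $1-o(1)$, and then the exploration reaches $\gamma m/2$ sites. This proves
\eqref{step}.

Since $n/v_0=O(A^{1/a})$, a bounded number of applications of \eqref{step} brings us
to $m=n$. So for large $n$, the interval $I$ contains a cluster of size at least
$\gamma n/2$ with probability at least $\theta/3$.

Fix $L$ with $(1-\theta/3)^L<1-q_0$. Divide $\Z$ into blocks of length $Ln$, and call
a block alive if it contains such a cluster. Blocks are alive independently, with
probability larger than $q_0$. This depends on finitely many bonds, so it remains true
for $\{(1-\eps)P_k\}$ if $\eps<1/2$ is small. By \eqref{low}, the chosen clusters of
two alive blocks at distance $j$ are joined with intensity at least
$\gamma^2A/(Cj^2L^2)$. For large $n$ this exceeds $\beta_0j^{-2}$. Hence
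$\{(1-\eps)P_k\}$ is percolating.
\end{proof}

\section{Remarks and problems}
The proof of Lemma \ref{renorm} uses \eqref{T} only through the fact that
$\Gamma(w)/\log^2w\to\infty$. The lemma therefore also holds for some recurrent
sequences, such as $P_k\asymp k^{-2}\log k\,\log\log k$.

Supercriticality enters the proof of Theorem \ref{main} through the contact bonds and
the padded bonds. A positive answer to the following question would remove it from the
statement.

\begin{question}
Assume \eqref{T}. Is every percolating sequence supercritical?
\end{question}

Berger also constructs flows of finite $q$-energy, for every $q>1$, when $s<2$. The
proof of Theorem \ref{net} uses the linear structure of the case $q=2$.

\begin{question}
Let $q>1$. Does a supercritical cluster on $\Z$ carry a flow of finite $q$-energy
exactly when there is a unit flow $f$ from $0$ to infinity with
$\sum_eJ_e^{1-q}|f(e)|^q<\infty$?
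\end{question}

\end{document}
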